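\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\NE}{\operatorname{ne}_2}
\newcommand{\SE}{\operatorname{se}_2}
\newcommand{\cros}{\operatorname{cros}_2}
\newcommand{\nest}{\operatorname{nest}_2}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Ascents and descents in moon polyominoes]
{A short proof of the symmetry of ascents and descents over
01-fillings of moon polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kasraoui's theorem that ascents and descents
have a symmetric joint distribution over the $01$-fillings of a moon
polyomino with given row sums, given empty columns and at most one $1$
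in each column. The proof is one induction, which erases a single $1$
and leaves the polyomino unchanged. It also gives the distribution.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}
Consider a simple graph $H$ on $\{1,\dots,N\}$, and write its arcs as
pairs $(i,j)$ with $i<j$. Two arcs $(i,j)$ and $(i',j')$ \emph{cross}
if $i<i'<j<j'$, and \emph{nest} if $i<i'<j'<j$. The numbers $\cros(H)$
and $\nest(H)$ of such pairs have a symmetric joint distribution over
matchings (Klazar and Noy, see \cite{Kl}), set partitions \cite{KZ}
and linked partitions \cite{CWY}. Kasraoui \cite{K1,K2} derived all
three facts from one theorem on fillings of moon polyominoes,
Theorem~\ref{thm:sym} below.

His two proofs rest on a common construction. The polyomino is cut
into an upper and a lower part, its rows are totally ordered, and a
rectangle is attached to each row. These data define a coloring of
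every filling. Ascents and descents are expressed through the
uncolored cells, and fillings are encoded bijectively by sequences of
compositions. The compositions are then either reversed, which gives
an involution, or summed over, which gives a product of Gaussian
coefficients. Chen, Wang, Yan and Zhao \cite{CWYZ} use the same
encoding in their extension to mixed statistics; see also \cite{WY}.
Phillipson, Yan and Yeh \cite{PYY} pass to the larger class of layer
polyominoes, where they show that the distribution is symmetric and is
invariant under permutations of the rows.

The proof given here needs no coloring, no encoding, no identity for
Gaussian coefficients and no comparison of different shapes. The
saving comes from treating columns instead of rows. A row may hold
many $1$'s, and their positions have to be recorded while the other
rows are filled. An outermost nonempty column holds one $1$. If we
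take the shorter of the two outermost nonempty columns, the numbers of
ascents and descents through this $1$ can be read off from the row
sums.

\subsection{The main result}
Let $T$ be a finite set of cells $(i,j)$, with rows $i=1,\dots,s$
numbered downwards and columns $j$ numbered from left to right. Put
\[
R_i=\{j:(i,j)\in T\},\qquad C_j=\{i:(i,j)\in T\}.
\]
Then $T$ is a \emph{moon polyomino} if all these sets are intervals
and any two of the $R_i$ are comparable under inclusion. It is
equivalent to ask that any two of the $C_j$ be comparable, since both
conditions forbid cells $(i,j),(i',j')\in T$ with
$(i,j'),(i',j)\notin T$.

A \emph{$01$-filling} $F$ places $0$ or $1$ in every cell of $T$. Take
two $1$'s in different rows and different columns, such that the
rectangle they span lies in $T$. They form an \emph{ascent} if the
right one is the higher, and a \emph{descent} if it is the lower. We
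write $\NE(F)$ and $\SE(F)$ for the numbers of ascents and descents.

Let $\m=(m_1,\dots,m_s)$ be a sequence of nonnegative integers and $A$
a set of columns. The set $\N(T,\m;A)$ consists of the fillings with
$m_i$ ones in row $i$ for each $i$, no $1$ in the columns of $A$, and
exactly one $1$ in every other column. Exchanging the roles of rows
and columns defines $\N'(T,\m;A)$.

\begin{thm}[Kasraoui {\cite[Theorem 1.1]{K1}}]\label{thm:sym}
Let $T$ be a moon polyomino and let $\mathcal B$ be any of the sets
$\N(T,\m;A)$ or $\N'(T,\m;A)$. Then
\[
\sum_{F\in\mathcal B}p^{\NE(F)}q^{\SE(F)}
=\sum_{F\in\mathcal B}p^{\SE(F)}q^{\NE(F)}.
\]
\end{thm}

We prove a formula in which the symmetry is visible. For every integer
$r$ put $[r]=(p^r-q^r)/(p-q)$, and for $r\ge0$ put
$[r]!=[1][2]\cdots[r]$. Call the columns outside $A$ \emph{occupied},
and call $\sum_{i\in C_j}m_i$ the \emph{load} of column $j$.

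\begin{thm}\label{thm:loads}
Let $T$ be a moon polyomino, and let $L_1\le\dots\le L_n$ be the loads
of the occupied columns. If $m_1+\dots+m_s=n$, then
\begin{equation}\label{eq:loads}
\sum_{F\in\N(T,\m;A)}p^{\NE(F)}q^{\SE(F)}
=\frac{[L_1]\,[L_2-1]\cdots[L_n-n+1]}{[m_1]!\,[m_2]!\cdots[m_s]!}.
\end{equation}
\end{thm}

Section~2 contains the complete proof of both theorems. Sections~3
and~4 deduce Kasraoui's Gaussian product and the results on graphs.
Section~5 discusses the antecedents and the scope of the argument.

\section{Proof of Theorems \ref{thm:sym} and \ref{thm:loads}}

\begin{proof}[Proof of Theorem~\ref{thm:loads}]
Fix $T$ and denote the left side of \eqref{eq:loads} by $G(\m,A)$. We
use induction on $n$. For $n=0$ both sides equal $1$.

Let $n\ge1$. Of the leftmost and the rightmost occupied columns, let
$c$ be one whose set of rows is contained in that of the other. Since
rows are intervals, $T$ contains the rectangle $Q$ with row set $C_c$
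that stretches between these two columns. Thus $C_c\subseteq C_j$ for
every occupied column $j$, and $c$ has load $L_1$. For $i\in C_c$ put
\[
a_i=\sum_{k\in C_c,\ k<i}m_k,\qquad b_i=\sum_{k\in C_c,\ k>i}m_k,
\qquad\text{so that}\quad a_i+m_i+b_i=L_1.
\]

Suppose that $c$ is the leftmost occupied column, and consider the
fillings with a $1$ at $(i,c)$. This $1$ forms no ascent or descent
with a $1$ in row $i$ or in a row outside $C_c$. All the remaining
$1$'s lie in $Q$, to its right. So it belongs to exactly $a_i$ ascents
and $b_i$ descents. Erasing it affects no other pair, and therefore
\[
G(\m,A)=\sum_{i\in C_c,\ m_i>0}p^{a_i}q^{b_i}\,
G(\m-\e_i,\,A\cup\{c\}),
\]
where $\e_i$ is the $i$-th unit vector. Row $i$ meets every occupied
column, so the new loads are $L_2-1,\dots,L_n-1$, whatever $i$ is. By
induction, and since $[0]=0$,
\begin{equation}\label{eq:step}
G(\m,A)=\frac{[L_2-1]\cdots[L_n-n+1]}{[m_1]!\cdots[m_s]!}
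\sum_{i\in C_c}p^{a_i}q^{b_i}[m_i].
\end{equation}
Now $p^{a_i}q^{b_i}[m_i]$ is the sum of the monomials $p^xq^{L_1-1-x}$
with $a_i\le x<a_i+m_i$. These ranges partition $\{0,\dots,L_1-1\}$,
so the sum in \eqref{eq:step} is $[L_1]$, as required.

If $c$ is the rightmost occupied column, the erased $1$ belongs to
$b_i$ ascents and $a_i$ descents. This exchanges $p$ and $q$ in the
sum in \eqref{eq:step}, which is therefore still $[L_1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
If $m_1+\dots+m_s$ is not the number of occupied columns, then
$\N(T,\m;A)$ is empty. Otherwise \eqref{eq:loads} applies, and every
$[r]$ is symmetric in $p$ and $q$. The statement for $\N'$ follows by
the transposition $(i,j)\mapsto(j,i)$, which preserves moon
polyominoes, ascents and descents.
\end{proof}

\section{Distribution of ascents and descents: the Gaussian form}

Kasraoui's expression for the distribution has one factor for each
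row. We check that it follows from \eqref{eq:loads}. List the rows as
$i_1,\dots,i_s$ by weakly increasing length, breaking ties in any way,
and put
\[
h_{i_u}=|R_{i_u}\setminus A|-(m_{i_1}+\dots+m_{i_{u-1}}),\qquad
\gauss{h}{m}=\frac{[h][h-1]\cdots[h-m+1]}{[m]!}.
\]

\begin{cor}[{\cite[Theorem 3.1]{K1}}]
Under the hypotheses of Theorem~\ref{thm:loads},
\[
\sum_{F\in\N(T,\m;A)}p^{\NE(F)}q^{\SE(F)}
=\prod_{i=1}^s\gauss{h_i}{m_i}.
\]
\end{cor}

\begin{proof}
Sort the occupied columns by increasing length and discard the others.
Put the rows in the order $i_1,\dots,i_s$, and replace row $i$ by
$m_i$ copies of itself. The result is a Ferrers diagram $D$ in the
lower right corner of an $n\times n$ square, with column lengths
$L_1,\dots,L_n$. Let $\lambda_1\le\dots\le\lambda_n$ be its row
lengths. The numerators of the Gaussian coefficients multiply to
$\prod_l[\lambda_l-l+1]$, so we must show that this equals
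$\prod_k[L_k-k+1]$.

For $d\ge1$, the diagonal $l+k=n+2-d$ contains a cell of $D$ in row
$l$ exactly when $\lambda_l-l+1\ge d$, and in column $k$ exactly when
$L_k-k+1\ge d$. Counting these cells in both ways, we see that the
sequences $(\lambda_l-l+1)$ and $(L_k-k+1)$ have the same positive
terms, with multiplicity. If all $n$ terms are positive, we are done.
Otherwise both sequences contain $0$, because each starts at a
nonnegative value and falls by at most $1$ at each step. Both products
then vanish.
\end{proof}

As an illustration, take the example of \cite[Section 3]{K1}, in which
$A=\{2\}$:
\[
\begin{array}{r|cccccc|c}
 &1&2&3&4&5&6&m_i\\ \hline
1& & &\square&\square& & &1\\
2&\square&\boxtimes&\square&\square&\square&\square&2\\
3&\square&\boxtimes&\square&\square&\square&\square&1\\
4& &\boxtimes&\square&\square&\square& &0\\
5& &\boxtimes&\square&\square& & &1\\ \hline
\text{load}&3& &5&5&3&3&
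\end{array}
\]
The induction may start with $c=1$, for which the sum in
\eqref{eq:step} is $q[2]+p^2[1]=[3]$. The sorted loads are
$3,3,3,5,5$, so the distribution is
\[
\frac{[3][2][1][2][1]}{[2]!}=p^3+2p^2q+2pq^2+q^3.
\]
This agrees with the six fillings listed in \cite{K1}.

\section{Application: crossings and nestings in linked partitions,
set partitions and matchings}

Let $S=\{j_1<\dots<j_n\}\subseteq\{2,\dots,N\}$, and let
$\m=(m_1,\dots,m_{N-1})$ have sum $n$. Denote by $\G(\m,S)$ the set of
simple graphs on $\{1,\dots,N\}$ in which each $i$ is the left end of
$m_i$ arcs and each element of $S$ is the right end of exactly one
arc.

\begin{cor}
We have
\[
\sum_{H\in\G(\m,S)}p^{\nest(H)}q^{\cros(H)}
=\frac{\prod_{k=1}^n[m_1+\dots+m_{j_k-1}-k+1]}
{[m_1]!\cdots[m_{N-1}]!}.
\]
In particular, this polynomial is symmetric in $p$ and $q$.
\end{cor}

\begin{proof}
Record each arc $(i,j)$ as a $1$ in the cell $(i,j)$ of the moon
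polyomino $\{(i,j):1\le i<j\le N\}$. For $i<i'$, the rectangle spanned
by $(i,j)$ and $(i',j')$ lies in this shape exactly when
$i'<\min(j,j')$. Hence nestings are ascents and crossings are
descents. Column $j$ has load $m_1+\dots+m_{j-1}$, and
Theorem~\ref{thm:loads} applies.
\end{proof}

The graphs of linked partitions are those in which no two arcs share a
right end. For set partitions no two arcs share a left end either, and
for matchings every vertex lies on exactly one arc. Each of these
families is a disjoint union of sets $\G(\m,S)$, so the three
symmetries of Section~1.1 follow.

\section{Concluding remarks}

\subsection{}
The ingredients of Section~2 have well-known antecedents. For a
rectangle, \eqref{eq:loads} is MacMahon's formula for inversions of
words (see \cite[Section 1.7]{St}), and our induction becomes the
familiar one on the first letter. Starting with a shortest line is the
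device behind the factorization theorems of rook theory
\cite{GJW,GR}, and Kasraoui applies it to the rows. When all
$m_i\le1$, formula \eqref{eq:loads} is in \cite[Corollary 2.3]{K2}.
For Ferrers shapes, related products occur in Ding's work on partition
varieties \cite{Di}.

By Section~3, \eqref{eq:loads} is another form of Kasraoui's formula.
The contribution of this note is the observation that, in this form,
the first-letter induction works for all moon polyominoes and all row
sums. Our comparison with \cite{PYY} rests on the stated results of
that paper, as we could not consult its proofs or those of \cite{WY}.

\subsection{}
We used that columns are intervals only to know that $Q$ has no gaps.
Drop this assumption, so that $T$ is a layer polyomino, and require of
an ascent or descent only that the four corners of its rectangle lie
in $T$. The proof of Theorem~\ref{thm:loads} is then unchanged. The
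right side of \eqref{eq:loads} does not depend on the order of the
rows. So for fillings with at most one $1$ in each column we obtain
both the symmetry and the invariance under permuting the rows together
with their sums; compare \cite{PYY}. The transposition step does not
extend to these shapes.

\subsection{}
Our argument computes a generating function. It does not produce an
involution exchanging $\NE$ and $\SE$, for which we refer to
\cite{K1,K2}.

\end{document}
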